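\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
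\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hvol}{\widehat{\operatorname{vol}}}
\newcommand{\Val}{\mathrm{Val}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Local volumes of generalized pairs]{Stable degeneration and the ACC for local volumes of generalized pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $x\in (X,B+\bM)$ be a generalized klt singularity. We prove that its normalized volume function has a unique minimizer up to scaling, and that this valuation degenerates the singularity to a K-semistable generalized log Fano cone. We also prove that the local volumes of generalized pairs of fixed dimension with DCC coefficients satisfy the ACC. The nef part $\bM$ need not be semiample.
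\end{abstract}

\maketitle

\section{Introduction}

The local theory of K-stability studies a klt singularity through the minimum of Li's normalized volume function \cite{Li18}. It has two main results. The \emph{stable degeneration theorem} \cite{Blu18,LX18,Xu20,XZ21,XZ25} says that the minimizer is unique up to scaling and degenerates the singularity to a K-semistable log Fano cone. The \emph{ACC for local volumes} describes the possible minima; it was proved in \cite{XZ24} for finite coefficient sets and in \cite{HLQ24} for DCC sets.

Many singularities in birational geometry come with a nef part as well as a boundary. The base of a log Calabi--Yau fibration is the standard example. These are the \emph{generalized pairs} $(X,B+\bM)$ of Birkar and Zhang \cite{BZ16}; see \cite{Bir21} for a survey. They have log discrepancies, and hence a local volume
\[\hvol(x,X,B+\bM)=\inf_v A_{X,B+\bM}(v)^{\dim X}\cdot\vol(v).\]
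To our knowledge, neither of the two results above was known for generalized pairs. They do not follow formally from the case $\bM=0$. One can approximate $\bM$ by boundaries, but finite generation does not in general pass to limits of valuations, and the coefficients of these boundaries tend to zero.

In this paper, we establish both results for generalized pairs.

\begin{theorem}\label{thm:main}
Let $x\in (X=\Spec(R),B+\bM)$ be a generalized klt singularity.
\begin{enumerate}
\item The normalized volume function has a minimizer $v$, which is unique up to scaling. It is quasi-monomial, and $\gr_vR$ is finitely generated.
\item The degeneration $(X_0=\Spec(\gr_vR),B_0+\bM_0)$ induced by $v$ is a K-semistable generalized log Fano cone. Its vertex $x_0$ satisfies
\[\hvol(x_0,X_0,B_0+\bM_0)=\hvol(x,X,B+\bM).\]
\end{enumerate}
\end{theorem}

Here $\bM$ is any nef $\RR$-Cartier b-divisor, and the degeneration is described in Definition~\ref{def:deg}. Part of $\bM$ may turn into boundary on $X_0$ (Example~\ref{ex}). We do not consider the further degeneration to a K-polystable cone.

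We say that $(X,B+\bM)$ has \emph{coefficients in} $I\subset\RR_{>0}$ if the nonzero coefficients of $B$ lie in $I$ and $\bM=\sum\mu_j\bM_j$, where $\mu_j\in I$ and each $\bM_j$ is a nef Cartier b-divisor.

\begin{theorem}\label{thm:acc}
Fix $n$ and a DCC set $I\subset\RR_{>0}$. The local volumes of $n$-dimensional generalized klt singularities with coefficients in $I$ satisfy the ACC. If $I$ is finite, they have no accumulation point other than $0$.
\end{theorem}

We do not assume that $X$ is $\QQ$-Gorenstein, or that the number of the $\bM_j$ is bounded. We also extend the finite degree formula of \cite{XZ21,Liu26} to generalized pairs (Proposition~\ref{prop:degree}).

Our proof of Theorem~\ref{thm:main}(a) applies to transcendental singularities too.

\begin{theorem}\label{thm:psh}
Let $\varphi$ be a plurisubharmonic germ at $0\in\CC^n$ such that $e^{-2\varphi}$ is locally integrable. On valuations centered at $0$ with finite log discrepancy, the function
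\[v\longmapsto \big(A_{\CC^n}(v)-v(\varphi)\big)^n\cdot\vol(v)\]
has a unique minimizer up to scaling. It is quasi-monomial and has a finitely generated graded ring.
\end{theorem}

\subsection*{Sketch of the proof}

We approximate $B+\bM$ by klt boundaries $\Delta_k$, with minimizers $v_k$. Starting from the boundedness theorem of \cite{XZ24}, we show in Proposition~\ref{prop:bounded} that the rings $\gr_{v_k}R$ have presentations of bounded size, whatever the coefficients of $\Delta_k$ are. The weights of their generators then converge, along a subsequence, to a vector $\xi$.

Rather than taking a limit of the $v_k$, we keep the generators of $v_k$ and give them the weights $\xi$. This yields finitely generated valuations $w_k$ (Lemma~\ref{lem:weights}), which are almost minimizing and take values in one discrete set. A quantitative form of the uniqueness argument of \cite{BLQ24} shows that they approach each other (Lemma~\ref{lem:close}). So the sequence $w_k$ is eventually constant, and its value is the minimizer $v$.

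The cone of $v$ degenerates in turn to the K-semistable cone of $v_k$. As in \cite{Liu26}, lower semicontinuity \cite{BL21} along such an auxiliary degeneration gives the lower bound for the volume that we need. Finally, the $w_k$ lie in finitely many types of polyhedral families, on which log discrepancies and volumes are given by explicit formulas. This leads to Theorem~\ref{thm:acc}.

\section{Preliminaries}

We work over $\CC$ and use the terminology of \cite{KM98}. A germ $x\in X=\Spec(R)$ is the spectrum of the local ring $(R,\fm)$ of a closed point on a normal variety of dimension $n$. We assume $n\geq2$, as the case $n=1$ is trivial. When applying the minimal model program, we replace $X$ by a sufficiently small affine neighborhood of $x$. A \emph{klt boundary} is an effective $\QQ$-divisor $\Delta$ such that $(X,\Delta)$ is klt. We write $\ell$ for length, and $|a|=\sum a_i$ for $a\in\RR^N_{\geq0}$.

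\subsection{Valuations and generalized pairs}

Let $\Val^*_{X,x}$ be the set of real valuations centered at $x$ whose log discrepancy \cite{JM12} on a resolution of $X$ is finite. For $v\in\Val^*_{X,x}$, put
\[\fa_\lambda(v)\coloneqq\{f\in R\mid v(f)\geq\lambda\},\qquad
\vol(v)\coloneqq\lim_{\lambda\to\infty}\frac{n!}{\lambda^n}\,\ell(R/\fa_\lambda(v)),\]
and $\gr_vR\coloneqq\bigoplus_\lambda\fa_\lambda(v)/\fa_{>\lambda}(v)$. The initial form of $f$ is denoted by $\ini_vf$. By the Izumi inequality \cite{Li18}, $v$ is linearly comparable to the $\fm$-adic order. In particular, it extends to the completion $\widehat R$.

An $\RR$-Cartier divisor $D$ on a projective birational model of $X$ determines an $\RR$-Cartier b-divisor $\overline D$. We call it effective if $D$ is effective, and nef if $D$ is nef over $X$. The trace of a b-divisor $\mathbf D$ on $X$ is $\mathbf D_X$. A nonzero fractional ideal $\fa$ determines a Cartier b-divisor $Z(\fa)$, with $v(Z(\fa))=v(\fa)$, and $-Z(\fa)$ is nef. Every Cartier b-divisor has the form $Z(\fa)-Z(\fa')$ for ideals $\fa,\fa'\subset R$.

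\begin{definition}
A \emph{generalized pair} $(X,B+\bM)$ consists of an effective $\RR$-divisor $B$ and a nef $\RR$-Cartier b-divisor $\bM$ such that $K_X+B+\bM_X$ is $\RR$-Cartier. On a log resolution $\pi\colon Y\to X$ to which $\bM$ descends, write
\[K_Y+B_Y+\bM_Y=\pi^*(K_X+B+\bM_X),\qquad A_{X,B+\bM}\coloneqq A_{Y,B_Y}.\]
The generalized pair is \emph{klt} if all coefficients of $B_Y$ are less than $1$. In this case, its \emph{normalized volume function} is $A_{X,B+\bM}(v)^n\vol(v)$, and its \emph{local volume} $\hvol(x,X,B+\bM)$ is the infimum of this function on $\Val^*_{X,x}$.
\end{definition}

It is convenient to fix an effective Weil divisor $\Delta_*$ such that $K_X+\Delta_*$ is Cartier. The pair $(X,\Delta_*)$ need not be klt. If we put $\bQ\coloneqq\overline{B+\bM_X-\Delta_*}-\bM$, then $-\bQ$ is nef and
\begin{equation}\label{eq:Q}
B=\Delta_*+\bQ_X,\qquad A_{X,B+\bM}(v)=A_{X,\Delta_*}(v)-v(\bQ).
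\end{equation}

\subsection{Degeneration along a valuation}

Let $v\in\Val^*_{X,x}$ be quasi-monomial, and assume that $\gr_vR$ is finitely generated and normal. The grading gives an action of a torus $\TT$ on $X_0=\Spec(\gr_vR)$ which is \emph{good}, meaning that a fixed point $x_0$ lies in every orbit closure. It also gives a valuation $\wt_v$ centered at $x_0$, with $\vol(\wt_v)=\vol(v)$. For a prime divisor $D$ on $X$, let $\ini_vD$ be the divisorial part of the subscheme defined by the initial ideal of $D$. We extend this linearly to $\RR$-divisors.

We also need to degenerate b-divisors. For a fractional ideal $\fa$, let $\fa_v$ be the fractional ideal of $\gr_vR$ generated by
\[\{\ini_vf\mid f\in\fa,\ v(f)=v(\fa)\}.\]
Then $(\fa\fb)_v=\fa_v\fb_v$. If $Z(\fa)=Z(\fb)$, then $\fa\fc=\fb\fc$ for a power $\fc$ of $\fa+\fb$, so $Z(\fa_v)=Z(\fb_v)$. Hence $Z(\fa)\mapsto Z(\fa_v)$ extends to an $\RR$-linear map $\ini_v$ from $\RR$-Cartier b-divisors on $X$ to $\TT$-invariant ones on $X_0$. It satisfies $\wt_v(\ini_v\mathbf D)=v(\mathbf D)$.

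\begin{definition}\label{def:deg}
The \emph{degeneration of $(X,B+\bM)$ induced by $v$} is given by
\[\bM_0\coloneqq\ini_v\bM,\qquad B_0\coloneqq\ini_v(B+\bM_X)-(\bM_0)_{X_0}.\]
Both are $\TT$-invariant. We call $(X_0,B_0+\bM_0)$ a \emph{generalized log Fano cone} if it is a generalized klt pair. It is \emph{K-semistable} if, in addition, $\wt_v$ minimizes its normalized volume function at $x_0$.
\end{definition}

For $\bM=0$ these are the usual notions. For functions $y_1,\dots,y_n$, we abbreviate $dy_1\wedge\dots\wedge dy_n$ to $dy$.

\begin{lemma}\label{lem:form}
Let $v$ be a valuation centered at $x$, and let $y_1,\dots,y_n\in\fm$ have algebraically independent initial forms $\bar y_i$. Let $\Delta$ be an effective $\QQ$-divisor with $K_X+\Delta$ $\QQ$-Cartier, and write $m(\dv(dy)+\Delta)=\dv(h)$ with $m\in\ZZ_{>0}$ and $h\in R$.
\begin{enumerate}
\item The valuation $v$ is quasi-monomial, and $A_{X,\Delta}(v)=\sum v(y_i)-\frac1m v(h)$.
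\item If $\gr_vR$ is finitely generated and normal, then $\ini_v\dv(f)=\dv(\ini_vf)$ for every $f\neq0$, and $m(\dv(d\bar y)+\ini_v\Delta)=\dv(\ini_vh)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of $v$ to $\CC(y_1,\dots,y_n)$ is monomial. So $v$ is an Abhyankar valuation, hence quasi-monomial \cite{ELS03}. The generically finite map $y\colon X\to\bA^n$ is crepant for the sub-boundary $-\dv(dy)=\Delta-\frac1m\dv(h)$. For divisorial $v$, part (a) is thus the Hurwitz formula \cite[Proposition~5.20]{KM98}. The general case follows by continuity in the weights of $v$.

For (b), a small perturbation of the weights changes neither the graded ring nor the initial forms and initial ideals of finitely many given functions and ideals. This is the usual stability of standard bases; cf.~\cite[Lemma~2.10]{LX18}. So we may assume that $v$ is $\ZZ$-valued. Consider the Rees family
\[\cX=\Spec\Big(\bigoplus_{j\in\ZZ}\fa_j(v)t^{-j}\Big)\longrightarrow\bA^1,\]
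with central fiber $X_0$. The function $\tilde f=t^{-v(f)}f$ restricts to $\ini_vf$. For a divisor $D$ on $X$, the closure $D_\cX$ of $D\times(\bA^1\setminus\{0\})$ restricts to $\ini_vD$. We have $\dv(f)_\cX=\dv(\tilde f)$ and
\begin{equation}\label{eq:rees}
m\big(\dv(d\tilde y\wedge dt)+\Delta_\cX\big)=\dv(\tilde h),
\end{equation}
because in each case the two sides agree where $t\neq0$ and do not contain $X_0$. Now restrict to the smooth locus of $X_0$, along which the family is smooth.
\end{proof}

\subsection{Local volumes of pairs}

We collect the results on usual pairs that will be used.

\begin{theorem}\label{thm:known}
There is $c_0=c_0(n)>0$ such that the following hold for every klt boundary $\Delta$ on $X$, where $V\coloneqq\hvol(x,X,\Delta)$.
\begin{enumerate}
\item We have $0<V\leq n^n$ \cite{Li18,LX19}, and Theorem~\ref{thm:main} holds for $(X,\Delta)$ \cite{Blu18,LX18,Xu20,XZ21,XZ25}.
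\item Let $\fa_\bullet,\fb_\bullet$ be graded sequences of $\fm$-primary ideals, and $\fc_m\coloneqq\sum_{i=0}^m\fa_i\cap\fb_{m-i}$. Then $V\leq\lct(\fa_\bullet)^n\mult(\fa_\bullet)$ \cite[Theorem~27]{Liu18}, and $\lct(\fc_\bullet)\leq\lct(\fa_\bullet)+\lct(\fb_\bullet)$ \cite[Theorem~3.11]{XZ21}.
\item If $v$ is the minimizer with $A_{X,\Delta}(v)=1$, then $\lct(X,\Delta;D)\geq c_0/v(D)$ for every effective $\QQ$-Cartier divisor $D\neq0$ \cite[Lemma~3.4]{Zhu24}.
\item If $K_X$ is $\QQ$-Cartier, then $(X,(1+c_0V)\Delta)$ is lc \cite[Theorem~1.3]{Zhu24}.
\item Let $X'\to X$ be a small projective birational morphism, possibly the identity, and let $\Delta'$ be the strict transform of $\Delta$. At each closed point, $(X',\Delta')$ has local volume at least $V$ \cite[Lemma~2.10]{Zhu24}, and every $\QQ$-Cartier Weil divisor has index at most $n^n/V$ \cite[Corollary~1.4]{XZ21}.
\item The local volume is lower semicontinuous in $\QQ$-Gorenstein flat families of klt singularities over a normal base \cite[Theorem~1]{BL21}.
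\end{enumerate}
\end{theorem}

We refer to the valuation in (c) as the \emph{normalized minimizer} of $(X,\Delta)$.

\begin{theorem}[{\cite[Theorem~1.1]{XZ24}}]\label{thm:xz}
Fix $n$, $\epsilon>0$ and a finite set $I$. The $n$-dimensional K-semistable log Fano cones with coefficients in $I$ and local volume at least $\epsilon$ are fibers of finitely many families of klt singularities over bases of finite type. Each family has a fiberwise good torus action, from which the gradings are induced.
\end{theorem}

\section{Bounded valuations}

In this section, we bound the presentation of the graded ring of a minimizer, and then vary the weights of its generators.

\begin{definition}
Let $C\geq2$ be an integer. A quasi-monomial valuation $v\in\Val^*_{X,x}$ is \emph{$C$-bounded} if there are $x_1,\dots,x_N\in\fm$, with $N\leq C$, such that
\begin{itemize}
\item their initial forms generate $\gr_vR$, and the ideal $I_0\subset\CC[T_1,\dots,T_N]$ of relations is generated by polynomials of degree at most $C$;
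\item the \emph{weight} $\xi\coloneqq(v(x_1),\dots,v(x_N))$ satisfies $C^{-1}\leq\xi_i\leq C$ and $\xi_i<C\xi_j$ for all $i,j$.
\end{itemize}
\end{definition}

We regard the $x_i$ as part of the data, and order them so that $x_1,\dots,x_n$ have algebraically independent initial forms. Lemma~\ref{lem:form} will always be applied with $y=(x_1,\dots,x_n)$.

Let $\cB\subset\NN^N$ be the set of exponents of the standard monomials of $I_0$ for some monomial order. These monomials form a basis of $\gr_vR$. Subtracting initial forms repeatedly, we obtain for each $f\in\widehat R$ a unique \emph{expansion}
\begin{equation}\label{eq:expansion}
f=\sum_{b\in\cB}f_bx^b,\qquad f_b\in\CC,\qquad v(f)=\min_{f_b\neq0}\langle b,\xi\rangle.
\end{equation}
This only uses that the initial forms of the $x_i$ generate $\gr_vR$.

\subsection{Boundedness of minimizers}

The next result has no hypothesis on the coefficients. We remove it by passing to a small modification, a device also used in \cite{HLQ24}.

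\begin{proposition}\label{prop:bounded}
For every $n$ and $\epsilon>0$, there is $C=C(n,\epsilon)$ with the following property. If $\Delta$ is a klt boundary and $\hvol(x,X,\Delta)\geq\epsilon$, then the normalized minimizer $v$ of $(X,\Delta)$ is $C$-bounded.
\end{proposition}

\begin{proof}
We first find $C_1=C_1(n,\epsilon)$ such that
\begin{equation}\label{eq:edim}
\dim\fm/\fm^2\leq C_1,\qquad \lct(X,\Delta;f)\geq C_1^{-1}\quad\text{for all }f\in\fm\setminus\fm^2.
\end{equation}

Suppose for the moment that the coefficients of $\Delta$ lie in a fixed finite set. Stratify the families in Theorem~\ref{thm:xz} and choose homogeneous generators on each stratum. This shows that $\gr_vR$ has a bounded number of nonzero homogeneous generators whose log canonical thresholds on $(X_0,\ini_v\Delta)$ lie in a fixed finite set. Since $\wt_v$ has log discrepancy $1$, their weights are at most a constant $C_2$. By \eqref{eq:expansion}, their lifts generate $\fm$, and $\fa_{>C_2}(v)\subset\fm^2$. So \eqref{eq:edim} follows from Theorem~\ref{thm:known}(c).

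In general, \cite{BCHM10} gives a small projective birational morphism $X'\to X$ with $-K_{X'}$ ample over $X$. The index of $K_{X'}$ is bounded by Theorem~\ref{thm:known}(e). By the relative effective base point free theorem \cite{Kol93,Fuj09}, there is $m=m(n,\epsilon)\geq2$ such that $-mK_{X'}$ is Cartier and globally generated. Let $G\in|-mK_{X'}|$ be general, and let $\Gamma$ be the image of $\frac1mG$ on $X$. Then $A_{X,\Gamma}=A_{X',G/m}$, and $(X',G)$ is lc. Using also Theorem~\ref{thm:known}(d) and (e), we get
\[\tfrac12A_{X'}\leq A_{X,\Gamma}\leq A_{X'},\qquad
\tfrac{c_0\epsilon}{1+c_0\epsilon}A_{X'}\leq A_{X,\Delta}\leq A_{X'}.\]
Thus $(X,\Gamma)$ has local volume at least $2^{-n}\epsilon$ and coefficients in $\{\frac1m\}$. So it satisfies \eqref{eq:edim}, and therefore so does $(X,\Delta)$.

Now apply \eqref{eq:edim} to the vertex of $(X_0,\ini_v\Delta)$. A minimal set of homogeneous generators of $\gr_vR$ has $N\leq C_1$ elements, and their weights are at most $C_1$. Their lifts $x_i$ satisfy $1\geq\lct(X,\Delta;x_i)\geq c_0/v(x_i)$, so the weights are at least $c_0$.

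A polynomial of degree at most $d$ in these generators only involves weights at most $C_1d$. Hence the closure of $X_0$ in $\mathbb P^N$ has degree at most $C_1^n\vol(v)\leq(C_1n)^n$. Integral subvarieties of $\mathbb P^N$ of bounded degree form a bounded family, so $I_0$ is generated in bounded degree.
\end{proof}

\subsection{Variation of weights}

Fix an integer $L\geq C$. Divide the open cone
\[\{\eta\in\RR^N_{>0}\mid\eta_i<C\eta_j\text{ for all }i,j\}\]
into \emph{$L$-cells} according to the signs ($+$, $0$ or $-$) of $\langle b-a,\eta\rangle$, for all $a,b\in\NN^N$ with $|a|\leq L$. The sign is always positive if $|b|>CL$. So there are finitely many $L$-cells, and each is a relatively open rational polyhedral cone. For a cell $\tau$, let $\bar\tau\subset\RR^N_{>0}$ be its closure with the origin removed.

Let $v$ be $C$-bounded, and let $\tau$ be the $L$-cell containing its weight $\xi$. For $\eta\in\bar\tau$, we use the expansion \eqref{eq:expansion} to define
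\[v_\eta(f)\coloneqq\min_{f_b\neq0}\langle b,\eta\rangle.\]
It is important below that $\eta$ may lie on the boundary of $\tau$, where the graded ring can change.

\begin{lemma}\label{lem:weights}
The following hold for all $\eta,\eta'\in\bar\tau$.
\begin{enumerate}
\item $v_\eta$ is a quasi-monomial valuation centered at $x$, with $v_\eta(x_i)=\eta_i$. The initial forms $\bar x_i$ generate $\gr_{v_\eta}R$, and $\bar x_1,\dots,\bar x_n$ are algebraically independent.
\item If $\eta\leq\lambda\eta'$ coordinatewise, then $v_\eta\leq\lambda v_{\eta'}$ on $R$. If $w\in\Val^*_{X,x}$ and $w(x_i)\geq\eta_i$ for all $i$, then $w\geq v_\eta$ on $R$.
\item There are integers $m_J\geq0$, independent of $\eta$ and indexed by the $n$-element subsets $J\subset\{1,\dots,N\}$, such that $\vol(v_\eta)=\sum_Jm_J\prod_{j\in J}\eta_j^{-1}$.
\item For $\zeta\in\tau$, the formula $u(\sum_{b\in\cB}f_b\bar x^b)=\min_{f_b\neq0}\langle b,\zeta\rangle$ defines a valuation on $\gr_{v_\eta}R$ whose graded ring is $\gr_vR$.
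\item If $f\in R$ and $v(f)\leq L/C$, then $\eta\mapsto v_\eta(f)$ is linear on $\bar\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a\prec b$ if $\langle b-a,\cdot\rangle>0$ on $\tau$. Call a polynomial $\tau$-homogeneous if all its exponents define the same linear form on $\tau$. Choose $\xi$-homogeneous generators $g_j$ of $I_0$ of degree at most $C$. Since $C\leq L$, they are $\tau$-homogeneous. If $a$ is an exponent of $g_j$ and $b$ occurs in the expansion of $g_j(x)$, then $\langle b-a,\xi\rangle>0$, and so $a\prec b$.

For any $a\in\NN^N$, there is a $\tau$-homogeneous identity $T^a=r_a+\sum q_jg_j$, where $r_a$ is a combination of standard monomials. Thus $x^a-r_a(x)$ is a series in monomials $x^b$ with $b\succ a$. We repeat this for each $x^b$. The process converges, because the $\xi$-weights increase strictly within a discrete set. We obtain
\begin{equation}\label{eq:straighten}
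x^a=r_a(x)+\sum_{b\in\cB,\ b\succ a}c_{ab}x^b,\qquad c_{ab}\in\CC.
\end{equation}

Order the terms of an expansion lexicographically by $(\langle b,\eta\rangle,\langle b,\xi\rangle)$, and regard the sum of the smallest terms as an element of $\CC[T]/I_0$. This ring is a domain. By \eqref{eq:straighten}, the smallest part of a product is therefore the product of the smallest parts. Hence $v_\eta$ is a valuation, $v_\eta(x_i)=\eta_i$, and the standard monomials form a basis of $\gr_{v_\eta}R$. The smallest part of a nonzero polynomial in $T_1,\dots,T_n$ is not in $I_0$, so $\bar x_1,\dots,\bar x_n$ are algebraically independent. With Lemma~\ref{lem:form}(a), this proves (a). Part (d) follows by reading \eqref{eq:straighten} in $\gr_{v_\eta}R$.

The first claim of (b) is clear, and the second follows by truncating expansions modulo high powers of $\fm$. The set $\cB$ is a finite disjoint union of sets $a+\NN^J$ with $\#J\leq n$, and counting lattice points gives (c). In (e), an exponent $a$ of $f$ which computes $v(f)$ has $|a|\leq L$. By the definition of cells, it computes $v_\eta(f)$ for every $\eta\in\bar\tau$.
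\end{proof}

\section{Minimizers under approximation}

In this section, we construct minimizers for limits of log discrepancy functions. We begin by showing that almost minimizers are close to each other. The filtration $\fc_\bullet$ below, and its use to prove uniqueness, come from \cite{XZ21,BLQ24}.

\begin{lemma}\label{lem:close}
For every $n$ and $\gamma>0$, there is $\delta>0$ with the following property. Let $\Delta$ be a klt boundary and $V=\hvol(x,X,\Delta)$. If $w,w'\in\Val^*_{X,x}$ both have log discrepancy $1$ and volume at most $(1+\delta)V$, then $w'\leq(1+\gamma)w$ on $R$.
\end{lemma}

\begin{proof}
Write $\fa_s=\fa_s(w)$, $\fa'_t=\fa_t(w')$ and $\fc_m=\sum_{i=0}^m\fa_i\cap\fa'_{m-i}$. Both $\lct(\fa_\bullet)$ and $\lct(\fa'_\bullet)$ are at most $1$. So Theorem~\ref{thm:known}(b) gives $2^n\mult(\fc_\bullet)\geq V$. Put
\[d(s,t)\coloneqq\dim\frac{\fa_s\cap\fa'_t}{\fa_{>s}\cap\fa'_t+\fa_s\cap\fa'_{>t}}.\]
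The valuations $w$ and $w'$ are linearly comparable, and two filtrations of a finite-dimensional vector space have a common adapted basis. Hence $\ell(R/\fa_\lambda)$, $\ell(R/\fa'_\lambda)$ and $\ell(R/\fc_m)$ are the sums of $d(s,t)$ over the regions $s<\lambda$, $t<\lambda$ and $\lfloor s\rfloor+\lfloor t\rfloor<m$. Taking Laplace transforms, we see that
\[\frac1{\lambda^n}\sum d(s,t)e^{-s/\lambda},\qquad
\frac1{\lambda^n}\sum d(s,t)e^{-t/\lambda},\qquad
\frac1{\lambda^n}\sum d(s,t)e^{-(s+t)/2\lambda}\]
tend to $\vol(w)$, $\vol(w')$ and $2^n\mult(\fc_\bullet)$ as $\lambda\to\infty$. Therefore
\begin{equation}\label{eq:square}
\lim_{\lambda\to\infty}\frac1{\lambda^n}\sum d(s,t)\big(e^{-s/2\lambda}-e^{-t/2\lambda}\big)^2\leq2\delta V.
\end{equation}

Suppose that $w'(f)>(1+\gamma)w(f)$ for some $f\in\fm$, and take $\lambda=jw(f)$ with $j\in\NN$. Multiplication by $f^j$ gives an injection
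\[R/\fa_{\gamma\lambda/2}\longrightarrow
\fa'_{(1+\gamma)\lambda}\big/\big(\fa'_{(1+\gamma)\lambda}\cap\fa_{(1+\gamma/2)\lambda}\big).\]
The dimension of the target is the sum of $d(s,t)$ over $s<(1+\gamma/2)\lambda$ and $t\geq(1+\gamma)\lambda$. Since $\vol(w)\geq V$, the limit in \eqref{eq:square} is at least
\[\big(e^{-(1+\gamma/2)/2}-e^{-(1+\gamma)/2}\big)^2\,\frac{(\gamma/2)^n}{n!}\,V.\]
This is impossible if $\delta$ is small in terms of $n$ and $\gamma$.
\end{proof}

\begin{definition}
Let $A\colon\Val^*_{X,x}\to\RR_{>0}$ be homogeneous of degree one, and put $\hvol_A\coloneqq A^n\cdot\vol$. We say that $A$ is \emph{approximated} by klt boundaries $\Delta_k$ if $1/\hvol_{X,\Delta_k}$ converges to $1/\hvol_A$ uniformly on $\Val^*_{X,x}$.
\end{definition}

In this case $V\coloneqq\inf\hvol_A$ is positive and $\hvol(x,X,\Delta_k)\to V$. Fix $0<\epsilon<V$ and let $C=C(n,\epsilon)$. By Proposition~\ref{prop:bounded}, the normalized minimizer $v_k$ of $(X,\Delta_k)$ is $C$-bounded for $k\gg0$. We denote its generators by $x_{k,i}$ and its weight by $\xi_k$.

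\begin{theorem}\label{thm:approx}
In this setting, $\hvol_A$ has a unique minimizer $v$ with $A(v)=1$. For any $L\geq C$, there is a subsequence along which the $\xi_k$ lie in one $L$-cell $\tau$, converge to some $\xi\in\bar\tau$, and satisfy
\[v=(v_k)_\xi\qquad\text{for all }k.\]
In particular, $v$ is quasi-monomial and $\gr_vR$ is finitely generated.
\end{theorem}

\begin{proof}
Pass to a subsequence such that $N$ and $\tau$ are fixed and $\xi_k\to\xi\in\bar\tau$. Put $w_k\coloneqq(v_k)_\xi$. By Lemma~\ref{lem:weights}(b), there are $\epsilon_k\to0$ with
\[(1-\epsilon_k)v_k\leq w_k\leq(1+\epsilon_k)v_k\quad\text{on }R.\]
So $\vol(w_k)\to V$. Lemma~\ref{lem:form}(a) applies to $v_k$ and to $w_k$, with the same $y$, $m$ and $h$ for the boundary $\Delta_k$. It shows that $v_k(h)/m\leq nC$, and then that
\[|A_{X,\Delta_k}(w_k)-1|\leq2nC\epsilon_k.\]
Thus $\hvol_{X,\Delta_k}(w_k)\to V$. By uniform convergence, $\hvol_A(w_k)\to V$, and $\hvol_{X,\Delta_l}(w_k)\to V$ as $k,l\to\infty$. In particular, $A(w_k)\to1$ and $A_{X,\Delta_l}(w_k)\to1$.

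Apply Lemma~\ref{lem:close} to $(X,\Delta_l)$, after rescaling $w_k$ and $w_l$ by factors tending to $1$. For each $\gamma>0$ and all large $k,l$, we get
\[(1+\gamma)^{-1}\xi_i\leq w_l(x_{k,i})\leq(1+\gamma)\xi_i.\]
On the other hand, $w_l(x_{k,i})$ lies in the fixed discrete set $\sum_j\NN\xi_j$. Taking $\gamma$ small gives $w_l(x_{k,i})=\xi_i$. By Lemma~\ref{lem:weights}(b), we have $w_l\geq w_k$, and by symmetry $w_l=w_k$. This common valuation $v$ satisfies $A(v)=1$ and $\hvol_A(v)=V$.

If $v'$ is another minimizer with $A(v')=1$, the same use of Lemma~\ref{lem:close} gives $(1+\gamma)^{-1}v\leq v'\leq(1+\gamma)v$ for every $\gamma>0$. So $v'=v$. The last assertion is Lemma~\ref{lem:weights}(a).
\end{proof}

\section{Stable degeneration}

In this section, we prove Theorems~\ref{thm:main} and~\ref{thm:psh}. Fix a generalized klt singularity $x\in(X,B+\bM)$. Write $A=A_{X,B+\bM}$, and take $\Delta_*$ and $\bQ$ as in \eqref{eq:Q}. Choose a log resolution $\pi\colon Y\to X$ to which $\bM$ descends, with an effective divisor $H$ such that $-H$ is $\pi$-ample. We may assume that the support $\Sigma$ of $H$ is snc and contains the supports of $\bQ_Y$ and $B_Y$.

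\begin{lemma}\label{lem:boundaries}
There are effective $\RR$-divisors $H_k\to0$ with support $\Sigma$ and $-H_k$ $\pi$-ample, positive integers $m_k$, fractional ideals $\fb_k$ with $Z(\fb_k)=m_k(\bQ+\overline{H_k})$, and elements $h_k\in\fb_k$, such that:
\begin{enumerate}
\item $\Delta_*+\frac1{m_k}\dv(h)\geq B$ for all $0\neq h\in\fb_k$;
\item $\Delta_k\coloneqq\Delta_*+\frac1{m_k}\dv(h_k)$ is a klt boundary, and $(1-\epsilon_k)A\leq A_{X,\Delta_k}\leq A$ for some $\epsilon_k\to0$;
\item the normalized minimizer $v_k$ of $(X,\Delta_k)$ satisfies $v_k(h_k)=v_k(\fb_k)$.
\end{enumerate}
In particular, $A$ is approximated by the $\Delta_k$.
\end{lemma}

\begin{proof}
Let $H_k$ be a small perturbation of $H/k$ such that $\bQ_Y+H_k$ is rational. Its negative is $\pi$-ample. So there are an integer $q\geq k$ and a fractional ideal $\fb=(f_1,\dots,f_r)$ with $Z(\fb)=q(\bQ+\overline{H_k})$. The varieties, divisors and functions chosen so far are defined over a countable algebraically closed field $\Bbbk\subset\CC$. Take $t_{ij}\in\CC$ algebraically independent over $\Bbbk$, and put
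\[g_i=\sum_jt_{ij}f_j\quad(0\leq i\leq n),\qquad h_k=g_0\cdots g_n,\qquad\fb_k=\fb^{n+1},\qquad m_k=(n+1)q.\]
Part (a) follows from \eqref{eq:Q}.

Write $\dv_Y(g_i)=q(\bQ_Y+H_k)+G_i$. By Bertini's theorem, $\Sigma+\sum G_i$ is snc. For a valuation $w$ centered on $X$, we have
\[A_{X,\Delta_k}(w)=A(w)-w(H_k)-\frac1{m_k}\sum w(G_i).\]
Both $w(\Sigma)$ and $\sum w(G_i)$ are at most $A_Y(w)$. Also $A\geq cA_Y$ for some $c>0$, since the coefficients of $B_Y$ are less than $1$. This gives (b), after discarding finitely many $k$.

Any permutation of the index $i$ in the $t_{ij}$ extends to an automorphism of $\CC$ over $\Bbbk$. It induces a ring automorphism of $R$ which permutes the $g_i$ and preserves $\Delta_k$. This automorphism preserves lengths and log discrepancies, so it fixes $v_k$ by uniqueness. Hence the numbers $v_k(g_i)$ are all equal. Since $G_0\cap\dots\cap G_n=\emptyset$, one of them equals $v_k(\fb)$. This proves (c).
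\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Lemma~\ref{lem:boundaries} and Theorem~\ref{thm:approx}. We keep their notation and prove (b). Put $V=\hvol(x,X,B+\bM)$ and $V_k=\hvol(x,X,\Delta_k)$.

\emph{Step 1: comparing initial forms.} For each component $E$ of $\Sigma$, write $\overline E$ as $Z(\fa)-Z(\fa')$ with $\fa,\fa'\subset R$. Let $\mathcal F$ be a finite set containing generators of all these ideals. The numbers $A_{X,\Delta_1}(v_k)\leq A(v_k)$ are bounded. Hence so are $v_k(f)$ for $f\in\mathcal F$, and $v_k(\bQ)$. For $y=(x_{k,1},\dots,x_{k,n})$, write $\dv(dy)+\Delta_*=\dv(s_k)$ with $s_k\in R$. By Lemma~\ref{lem:form}(a) and \eqref{eq:Q}, the numbers $v_k(s_k)$ are bounded too.

Choose $L$ so large that Lemma~\ref{lem:weights}(e) applies to $v_k$ and all functions in $\mathcal F\cup\{s_k\}$, for every $k$. Pass to the subsequence given by Theorem~\ref{thm:approx}, and fix $k$. Since $Z(\fb_k)$ is a combination of the $\overline E$, the function
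\[\lambda(\eta)\coloneqq m_k\cdot(v_k)_\eta(s_k)+(v_k)_\eta(\fb_k)\]
is linear on $\bar\tau$. The element $F\coloneqq s_k^{m_k}h_k$ has divisor $m_k(\dv(dy)+\Delta_k)$, so $F\in R$. Each exponent $b$ in its expansion satisfies $\langle b,\cdot\rangle\geq\lambda$ on $\bar\tau$. As $\tau$ is relatively open, this is either an equality on all of $\bar\tau$, or strict on all of $\tau$. The first case occurs for some $b$, by Lemma~\ref{lem:boundaries}(c). Evaluating at $\xi$, we obtain
\begin{equation}\label{eq:hk}
v(h_k)=v(\fb_k).
\end{equation}
Moreover, if $u$ is the valuation on $\gr_vR$ attached by Lemma~\ref{lem:weights}(d) to an integral point $\zeta\in\tau$, then
\begin{equation}\label{eq:twice}
\ini_u(\ini_vF)=\ini_{v_k}F.
\end{equation}

\emph{Step 2: an auxiliary degeneration.} Let $\cX\to\bA^1$ be the Rees family of $u$. It is flat, with general fiber $X_0$ and normal central fiber $W\coloneqq\Spec(\gr_{v_k}R)$. The torus $\TT$ acts on the fibers, and the vertices form a section. By openness of normality, $X_0$ is normal at its vertex. Since the action is good, $X_0$ is normal everywhere.

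Let $\cD$ be the closure of $\ini_v\Delta_k\times(\bA^1\setminus\{0\})$ in $\cX$. By Lemma~\ref{lem:form}(b),
\[m_k\big(\dv(d\bar y)+\ini_v\Delta_k\big)=\dv(\ini_vF).\]
As in \eqref{eq:rees}, this identity extends to $\cX$, so $K_\cX+\cD\sim_\QQ0$. By \eqref{eq:twice} and Lemma~\ref{lem:form}(b) for $v_k$, we have $\cD|_W=\ini_{v_k}\Delta_k$. Thus the central fiber is the stable degeneration of $(X,\Delta_k)$, which is klt with local volume $V_k$. By inversion of adjunction, $(X_0,\ini_v\Delta_k)$ is klt at the vertex, and hence everywhere. Theorem~\ref{thm:known}(f) now gives
\begin{equation}\label{eq:lower}
\hvol(x_0,X_0,\ini_v\Delta_k)\geq V_k.
\end{equation}

\emph{Step 3: passing to the limit.} Put $\bQ_0\coloneqq\ini_v\bQ$. The b-divisor $\bQ+\bM$ is $\RR$-principal, so the same is true of $\bQ_0+\bM_0$. By Lemma~\ref{lem:form}(b), $K_{X_0}+B_0+(\bM_0)_{X_0}$ is $\RR$-Cartier, and the analog of \eqref{eq:Q} holds:
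\begin{equation}\label{eq:Q0}
B_0=\ini_v\Delta_*+(\bQ_0)_{X_0},\qquad A_{X_0,B_0+\bM_0}(w)=A_{X_0,\ini_v\Delta_*}(w)-w(\bQ_0).
\end{equation}
The b-divisors
\[\bQ_{0,k}\coloneqq\tfrac1{m_k}Z((\fb_k)_v)=\bQ_0+\ini_v\overline{H_k}\]
converge to $\bQ_0$ in the finite-dimensional space spanned by the $\ini_v\overline E$. Each $-\bQ_{0,k}$ is nef. Applying $\ini_v$ to Lemma~\ref{lem:boundaries}(a) shows that $\ini_v\Delta_*+(\bQ_{0,k})_{X_0}\geq0$. In the limit, $\bM_0$ is nef and $B_0\geq0$. So $(X_0,B_0+\bM_0)$ is a generalized pair.

Since $H_k$ is effective and $-H_k$ is $\pi$-ample, $\overline{H_k}$ is a positive combination of b-divisors $Z(\fa)$ with $\fa\subset R$. Hence $\bQ_{0,k}\geq\bQ_0$. By \eqref{eq:hk}, we have $\ini_vh_k\in(\fb_k)_v$, so $\frac1{m_k}w(\ini_vh_k)\geq w(\bQ_0)$ for every $w$ centered on $X_0$. In view of \eqref{eq:Q0}, this says that
\[A_{X_0,B_0+\bM_0}\geq A_{X_0,\ini_v\Delta_k}.\]
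Thus $(X_0,B_0+\bM_0)$ is klt, and by \eqref{eq:lower} its local volume is at least $\lim V_k=V$. Finally, Lemma~\ref{lem:form} and \eqref{eq:Q0} give $A_{X_0,B_0+\bM_0}(\wt_v)=A(v)$. So $\wt_v$ has normalized volume $V$, and it is a minimizer.
\end{proof}

\begin{example}\label{ex}
On $\bA^2$, let $B=\frac12(z_2=0)$ and $\bM=-\frac14Z((z_1,z_2))$. By uniqueness, the minimizer is monomial. The weights $(1,t)$ have normalized volume $(1+\frac t2-\frac14\min\{1,t\})^2/t$, which is smallest at $t=\frac32$. Hence $(z_1,z_2)_v=(z_1)$. The nef part $\bM_0$ is $\QQ$-principal, and $B_0=\frac14(z_1=0)+\frac12(z_2=0)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:psh}]
Put $A_0=A_{\CC^n}$ and $A(v)=A_0(v)-v(\varphi)$. The generalized Lelong number $v(\varphi)$ satisfies
\[0\leq v(\varphi)-\tfrac1tv(\cJ(t\varphi))\leq\tfrac1tA_0(v)\qquad\text{for all }t>0,\]
where $\cJ$ denotes the multiplier ideal \cite{BFJ08,JM14}. By the openness theorem \cite{Ber15}, $\cJ(t\varphi)$ is trivial for some $t>1$. So $A\geq cA_0$ for some $c>0$.

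The ideal $\fb_k=\cJ(k\varphi)+\fm^{k^2}$ is algebraic. The function $A_k(v)\coloneqq A_0(v)-v(\fb_k)/k$ is at least $A(v)$, and it is the log discrepancy of a generalized klt pair with nef part $-Z(\fb_k)/k$. If $A_0(v)\leq kv(\fm)$, then $v(\cJ(k\varphi))\leq k^2v(\fm)$, and so $A_k(v)-A(v)\leq A_0(v)/k$. Otherwise, we use Li's estimate $A_0(v)^n\vol(v)\geq c'A_0(v)/v(\fm)$ from \cite{Li18}. It shows that $\hvol_{A_k}(v)$ and $\hvol_A(v)$ are both at least $c^nc'k$.

Hence $1/\hvol_{A_k}\to1/\hvol_A$ uniformly. By Lemma~\ref{lem:boundaries}, each $A_k$ is approximated by klt boundaries. Therefore so is $A$, and Theorem~\ref{thm:approx} applies.
\end{proof}

The same boundaries give the finite degree formula.

\begin{proposition}\label{prop:degree}
Let $f\colon\big(x'\in(X',B'+\bM')\big)\to\big(x\in(X,B+\bM)\big)$ be a finite surjective morphism of generalized klt singularities, with $\bM'=f^*\bM$ and $K_{X'}+B'+\bM'_{X'}=f^*(K_X+B+\bM_X)$. Then
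\[\hvol(x',X',B'+\bM')=\deg(f)\cdot\hvol(x,X,B+\bM).\]
\end{proposition}

\begin{proof}
The crepant pullback of $\Delta_k$ is $\Delta'_k=B'+f^*(\Delta_k-B)$, which is effective by Lemma~\ref{lem:boundaries}(a). Log discrepancies are preserved under crepant pullback, so the inequalities of Lemma~\ref{lem:boundaries}(b) also hold on $X'$. By \cite[Theorem~1.1]{Liu26}, $\hvol(x',X',\Delta'_k)=\deg(f)\cdot\hvol(x,X,\Delta_k)$. Now let $k\to\infty$.
\end{proof}

\section{ACC for local volumes}

In this section, we prove Theorem~\ref{thm:acc}. We may assume $1\in I$. Fix $\epsilon>0$ and let $C=C(n,\epsilon)$. A quantity is called \emph{bounded} if it is bounded in terms of $n$, $\epsilon$ and $I$. By Theorem~\ref{thm:known}(e), there is an integer $r=r(n,\epsilon)>0$ divisible by all the Cartier indices appearing there when $V\geq\epsilon$.

Let $x\in(X,B+\bM)$ have coefficients in $I$ and local volume greater than $\epsilon$, and write $A=A_{X,B+\bM}$. We apply Theorem~\ref{thm:approx} with $L=C$ and fix one boundary $\Delta=\Delta_k$ of local volume at least $\epsilon$ in the resulting subsequence. From now on, $v$ denotes the normalized minimizer of $(X,\Delta)$, and $\xi\in\tau$ is its weight. The minimizer of the generalized pair is one of the $v_\eta$, so
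\begin{equation}\label{eq:min}
\hvol(x,X,B+\bM)=\min_{\eta\in\bar\tau}A(v_\eta)^n\vol(v_\eta).
\end{equation}

Take $K_X=\dv(dx_1\wedge\dots\wedge dx_n)\geq0$, and write $B=\sum b_iB_i$ and $\bM=\sum\mu_j\bM_j$. We list the triples
\[(1,K_X,0),\qquad(b_i,B_i,0),\qquad(\mu_j,(\bM_j)_X,\bM_j)\]
as $(p_l,P_l,\bN_l)$ for $1\leq l\leq s$. Let $\Lambda\subset\RR^s$ be the rational subspace of those $a$ for which $\sum a_lP_l$ is $\RR$-Cartier, and let $\Lambda_+=\Lambda\cap\RR^s_{\geq0}$. It contains the coefficient vector $p=(p_l)\in I^s$. For $a\in\Lambda_+$, define
\[\bP(a)\coloneqq\overline{\textstyle\sum a_lP_l}-\sum a_l\bN_l,\qquad\psi_a(\eta)\coloneqq v_\eta(\bP(a)).\]
Both are linear in $a$. Since $-\bP(a)$ is nef and $\bP(a)_X\geq0$, the negativity lemma gives $\bP(a)\geq0$. By Lemma~\ref{lem:form}(a) and \eqref{eq:Q},
\begin{equation}\label{eq:A}
A(v_\eta)=\eta_1+\dots+\eta_n-\psi_p(\eta).
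\end{equation}
In particular, $\psi_p(\xi)\leq nC$.

\begin{lemma}\label{lem:finite}
Fix $K>0$. Let $\bP$ be an effective b-divisor such that $r\bP$ is Cartier, $-\bP$ is nef and $v(\bP)\leq K$. Then the function $\psi(\eta)=v_\eta(\bP)$ on $\bar\tau$ lies in a finite set depending only on $C$, $\tau$, $r$ and $K$. It is continuous, and is either zero or everywhere positive.
\end{lemma}

\begin{proof}
For an ideal $\fa\subset R$, the function $v_\eta(\fa)$ is the minimum of finitely many forms $\langle b,\eta\rangle$ with $b\in\NN^N$, by Dickson's lemma. Write $r\bP=Z(\fa)-Z(\fa')$. Then $\psi$ is continuous and piecewise linear. Its linear pieces lie in the image of $\frac1r\ZZ^N$ in the dual of the span of $\tau$. This image is a lattice, since $\tau$ is rational.

On a fixed model, $\bP$ is a limit of b-divisors $\frac1mZ(\fa)$ with $\fa\subset R$. So $\psi(\eta)\leq\lambda\psi(\eta')$ whenever $\eta\leq\lambda\eta'$. This gives the last assertion, as well as $\psi(\eta)\leq KC\max_i\eta_i$. Taking limits of the forms $b/m$, we also find for each $\eta\in\tau$ a vector $u\in\RR^N_{\geq0}$ such that $\psi\leq\langle u,\cdot\rangle$ on $\bar\tau$, with equality at $\eta$. It satisfies $|u|\leq KC^2$. Hence $\psi$ is concave, and its linear pieces lie in a fixed finite set. As $\psi$ is the minimum of its linear pieces, the lemma follows.
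\end{proof}

When $X$ is not $\QQ$-factorial, we must also control $\Lambda$. For an effective $\RR$-divisor $D=\sum d_EE$ on $X$, put
\[\|D\|\coloneqq\sum d_E\,v(I_E),\]
where $I_E\subset R$ is the ideal of the prime divisor $E$.

\begin{lemma}\label{lem:norm}
There is a bounded constant $K_0$ such that $\|G\|\leq K_0\,v(G)$ for every effective $\RR$-Cartier divisor $G$ on $X$.
\end{lemma}

\begin{proof}
By linearity, we may assume that $G=\dv(h)$ with $h\in\fm$. For a nonzero nonunit $g\in\widehat R$, we have
\[\ell\big(\widehat R/(g,\fa_\lambda(v))\big)=\ell(R/\fa_\lambda(v))-\ell(R/\fa_{\lambda-v(g)}(v)).\]
This function of $\lambda$ is nondecreasing, and its integral is asymptotic to $v(g)\vol(v)\lambda^n/n!$. So the function itself is asymptotic to $v(g)\vol(v)\lambda^{n-1}/(n-1)!$. Since $\fa_{Cj}(v)\subset\fm^j\subset\fa_{j/C}(v)$, the Hilbert--Samuel multiplicity satisfies
\begin{equation}\label{eq:mult}
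C^{1-n}\vol(v)\,v(g)\leq e(\widehat R/g)\leq C^{n-1}\vol(v)\,v(g).
\end{equation}

Let $z_1,\dots,z_n$ generate a reduction of $\fm$. Then $\widehat R$ is finite over $\CC[[z_1,\dots,z_n]]$, of degree $e\coloneqq e(R)\leq C^n\vol(v)\leq(Cn)^n$. The norm of this extension satisfies $\ord(\Nm g)=e(\widehat R/g)$. Taking $g=h$ and $g=\Nm h$ gives $e(\widehat R/\Nm h)=e\cdot e(\widehat R/h)$. By \eqref{eq:mult},
\[v(\Nm h)\leq e\,C^{2n-2}\,v(h).\]
Up to a unit, $\Nm h=\prod_EF_E^{\ord_E(h)}$, where $F_E$ is an equation of the pushforward of $\Spec(\widehat R/I_E\widehat R)$. The ideal $I_E\widehat R$ is radical, so it contains $F_E$. Therefore $\|G\|\leq v(\Nm h)$.
\end{proof}

\begin{lemma}\label{lem:classes}
The number of indices $l$ for which $P_l$ is not $\QQ$-Cartier is bounded. Moreover, $\Lambda$ is defined by linear equations with bounded integer coefficients.
\end{lemma}

\begin{proof}
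We first find effective $\QQ$-divisors $D_l\sim_\QQ P_l$ with $\sum\|D_l\|$ bounded. For $K_X$ and the $B_i$, take $D_l=P_l$. For the other indices, take a resolution $\pi\colon Y\to X$ to which all $\bN_l$ descend, an effective divisor $H$ with $-H$ $\pi$-ample, and a small rational number $t>0$. Choose an effective $G_l\sim_\QQ(\bN_l)_Y-tH$ which does not contain the center of $v$, and put $D_l=\pi_*(G_l+tH)$. Then $G=\sum p_lD_l$ is $\RR$-Cartier, and
\[v(G)=\psi_p(\xi)+t\,v(H)\sum\mu_j\leq nC+1.\]
Since $p_l\geq\min I>0$, Lemma~\ref{lem:norm} bounds $\sum\|D_l\|$.

Let $X'\to X$ be a small $\QQ$-factorialization, and denote strict transforms by primes. As $X'$ is of Fano type over $X$, the cone $\overline{\mathrm{NE}}(X'/X)$ is spanned by finitely many curves. By the base point free theorem, a divisor on $X$ is $\RR$-Cartier exactly when its strict transform is numerically trivial over $X$. In each extremal ray, choose a curve $\Gamma$ of minimal degree with respect to a fixed ample divisor. We claim that
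\begin{equation}\label{eq:length}
|P'_l\cdot\Gamma|\leq\frac{4n}{c_0}\|D_l\|.
\end{equation}

We may assume $P'_l\cdot\Gamma\neq0$. For each component $E$ of $D_l$, choose an element of $I_E$ of smallest value. These give a $\QQ$-Cartier divisor $S\geq D_l$ with $v(S)=\|D_l\|$. By Theorem~\ref{thm:known}(c), $(X,\Delta+\theta S)$ is klt for $\theta=c_0/(2\|D_l\|)$. Hence both
\[(X',\Delta'+\theta D'_l)\qquad\text{and}\qquad(X',\Delta'+\theta(S'-D'_l))\]
are klt. Their log canonical divisors are numerically equivalent to $\theta P'_l$ and $-\theta P'_l$ over $X$, so one of them is negative on $\Gamma$. The bound $2n$ on the length of an extremal ray \cite{Kaw91} and the minimality of $\Gamma$ give \eqref{eq:length}.

Each $rP'_l$ is Cartier. So $\Lambda$ is defined by the equations $\sum_l(rP'_l\cdot\Gamma)a_l=0$, which have bounded integer coefficients. If $P_l$ is not $\QQ$-Cartier, then $|P'_l\cdot\Gamma|\geq1/r$ for some $\Gamma$, and thus $\|D_l\|\geq c_0/(4nr)$. This can happen only for a bounded number of $l$.
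\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acc}]
Consider a sequence of singularities as above, with local volumes greater than $\epsilon$. It suffices to find a subsequence whose volumes are nonincreasing, and constant if $I$ is finite.

The integers in Lemma~\ref{lem:weights}(c) satisfy $m_J\leq C^n\vol(v)\leq(Cn)^n$. After passing to a subsequence, we may therefore assume that $N$, $\tau$ and the function $\eta\mapsto\vol(v_\eta)$ are the same for all members.

If $P_l$ is $\QQ$-Cartier, then the basis vector $e_l$ lies in $\Lambda_+$, and $r\bP(e_l)$ is Cartier. Summing over all such $l$, we have
\[\sum p_l\,\psi_{e_l}(\xi)\leq\psi_p(\xi)\leq nC.\]
By Lemma~\ref{lem:finite}, these $\psi_{e_l}$ lie in a fixed finite set. The nonzero ones have a common positive lower bound on the compact set $\bar\tau\cap[C^{-1},C]^N$, so their number is bounded. Deleting the indices with $\psi_{e_l}=0$ does not change \eqref{eq:A}. After doing so, Lemma~\ref{lem:classes} shows that $s$ is bounded and that there are finitely many possibilities for $\Lambda$. We may assume that both are fixed.

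Choose finitely many integral generators $a$ of the cone $\Lambda_+$. Since $p_l\geq\min I$, there is a fixed $\theta>0$ with $p-\theta a\in\Lambda_+$ for each of them. Hence $\psi_a(\xi)\leq nC/\theta$, while $r\bP(a)$ is Cartier. By Lemma~\ref{lem:finite}, we may assume that these functions $\psi_a$ are the same for all members. By linearity, this then holds for every $a\in\Lambda_+$.

By \eqref{eq:min} and \eqref{eq:A}, the local volume now depends only on the coefficient vector $p\in I^s$. If two members have vectors $p\leq p'$ coordinatewise, then $p'-p\in\Lambda_+$ and so $\psi_p\leq\psi_{p'}$. Thus the second volume is at most the first. As $I$ satisfies the DCC, there is a subsequence along which $p$ is nondecreasing, and it can be chosen with $p$ constant if $I$ is finite. This completes the proof.
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[Ber15]{Ber15} B.~Berndtsson, \emph{The openness conjecture and complex Brunn--Minkowski inequalities}, Complex geometry and dynamics, Abel Symp. 10, Springer, 2015, 29--44.

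\bibitem[Bir21]{Bir21} C.~Birkar, \emph{Generalised pairs in birational geometry}, EMS Surv. Math. Sci. 8 (2021), 5--24.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[BZ16]{BZ16} C.~Birkar and D.-Q.~Zhang, \emph{Effectivity of Iitaka fibrations and pluricanonical systems of polarized pairs}, Publ. Math. IH\'ES 123 (2016), 283--331.

\bibitem[Blu18]{Blu18} H.~Blum, \emph{Existence of valuations with smallest normalized volume}, Compos. Math. 154 (2018), 820--849.

\bibitem[BL21]{BL21} H.~Blum and Y.~Liu, \emph{The normalized volume of a singularity is lower semicontinuous}, J. Eur. Math. Soc. 23 (2021), 1225--1256.

\bibitem[BLQ24]{BLQ24} H.~Blum, Y.~Liu and L.~Qi, \emph{Convexity of multiplicities of filtrations on local rings}, Compos. Math. 160 (2024), 878--914.

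\bibitem[BFJ08]{BFJ08} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Valuations and plurisubharmonic singularities}, Publ. Res. Inst. Math. Sci. 44 (2008), 449--494.

\bibitem[ELS03]{ELS03} L.~Ein, R.~Lazarsfeld and K.~Smith, \emph{Uniform approximation of Abhyankar valuation ideals in smooth function fields}, Amer. J. Math. 125 (2003), 409--440.

\bibitem[Fuj09]{Fuj09} O.~Fujino, \emph{Effective base point free theorem for log canonical pairs---Koll\'ar type theorem}, Tohoku Math. J. 61 (2009), 475--481.

\bibitem[HLQ24]{HLQ24} J.~Han, J.~Liu and L.~Qi, \emph{ACC for local volumes}, arXiv:2408.15090.

\bibitem[JM12]{JM12} M.~Jonsson and M.~Musta\c t\u a, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier 62 (2012), 2145--2209.

\bibitem[JM14]{JM14} M.~Jonsson and M.~Musta\c t\u a, \emph{An algebraic approach to the openness conjecture of Demailly and Koll\'ar}, J. Inst. Math. Jussieu 13 (2014), 119--144.

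\bibitem[Kaw91]{Kaw91} Y.~Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. 105 (1991), 609--611.

\bibitem[Kol93]{Kol93} J.~Koll\'ar, \emph{Effective base point freeness}, Math. Ann. 296 (1993), 595--605.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Li18]{Li18} C.~Li, \emph{Minimizing normalized volumes of valuations}, Math. Z. 289 (2018), 491--513.

\bibitem[LX18]{LX18} C.~Li and C.~Xu, \emph{Stability of valuations: higher rational rank}, Peking Math. J. 1 (2018), 1--79.

\bibitem[Liu18]{Liu18} Y.~Liu, \emph{The volume of singular K\"ahler--Einstein Fano varieties}, Compos. Math. 154 (2018), 1131--1158.

\bibitem[LX19]{LX19} Y.~Liu and C.~Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. 168 (2019), 2029--2073.

\bibitem[Liu26]{Liu26} Z.~Liu, \emph{The finite degree formula for normalized volumes}, arXiv:2607.27032.

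\bibitem[Xu20]{Xu20} C.~Xu, \emph{A minimizing valuation is quasi-monomial}, Ann. of Math. 191 (2020), 1003--1030.

\bibitem[XZ21]{XZ21} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. 9 (2021), 149--176.

\bibitem[XZ24]{XZ24} C.~Xu and Z.~Zhuang, \emph{Boundedness of log Fano cone singularities and discreteness of local volumes}, arXiv:2404.17134.

\bibitem[XZ25]{XZ25} C.~Xu and Z.~Zhuang, \emph{Stable degenerations of singularities}, J. Amer. Math. Soc. 38 (2025), 585--626.

\bibitem[Zhu24]{Zhu24} Z.~Zhuang, \emph{On boundedness of singularities and minimal log discrepancies of Koll\'ar components}, J. Algebraic Geom. 33 (2024), 521--565.

\end{thebibliography}

\end{document}
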